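# A short proof of the six-regime theorem for exchangeable networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sadeghi showed that a chain mixed graph faithful to a finitely exchangeable random network is Markov equivalent to one of six graphs. We prove this directly from the definition of separation, using one induction on the length of a walk. The proof needs no reduction to simple or maximal graphs and no theory of Markov equivalence. It applies to all mixed graphs, including cyclic ones.

## 1. Introduction

Let $V$ be the set of *dyads*, the two-element subsets of $\{1,\dots,n\}$. A random network $X=(X_v)_{v\in V}$ is *exchangeable* if its law is invariant under the action of $S_n$ on $V$. The $X_v$ may be binary or take values in any common state space. The *incidence graph* $L$ joins two distinct dyads when they intersect. Its complement $L^c$ joins them when they are disjoint.

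**Theorem 1.** *If an exchangeable random network is faithful to a mixed graph $G$, then $G$ is Markov equivalent to one of the following six graphs:*

- *the empty graph or the complete graph;*
- *the undirected or the bidirected version of $L$;*
- *the undirected or the bidirected version of $L^c$.*

**Previous work.** Lauritzen, Rinaldo and Sadeghi [2] showed that the dependence skeleton of an exchangeable network is empty, complete, $L$ or $L^c$, and studied the corresponding undirected and bidirected models. Sadeghi [6, Theorem 2] established Theorem 1 for *chain mixed graphs*, the mixed graphs without semi-directed cycles. This is the main result of [6], and the proof given there is the only one I know of. Besides the skeleton classification, it uses four statements.

1. Every chain mixed graph is Markov equivalent to a simple one, an anterial graph (see [3, 5]).
2. Every chain mixed graph is Markov equivalent to a maximal one, in which any two non-adjacent vertices can be separated [3].
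3. Markov equivalent maximal graphs have the same unshielded collider trisections.
4. A graph without such trisections is Markov equivalent to its skeleton.

That proof then uses relabelling to carry an arrowhead from one edge to every edge.

**What is new.** We keep the idea of relabelling, but apply it to a *tail* instead of an arrowhead. Recognising an arrowhead from the separation statements requires structure theory. A tail has an immediate consequence in any mixed graph: connecting walks can be extended across it. Symmetry spreads this extension property to all edges, and one short lemma then replaces all of statements 1–4.

No outside result is used, and the skeleton classification is reproved along the way. The argument also removes the acyclicity hypothesis and extends to other symmetry groups (Theorem 3).

For an empty conditioning set, the observation about tails underlies the boundary containment property of Drton and Richardson [1]. Meek and Sadeghi [4] give a criterion for equivalence to an undirected graph that differs from our lemma and is not needed here.

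## 2. Definitions

We use the separation criterion of [3], exactly as in [6].

A *mixed graph* $G$ on a finite set $V$ has edges of three kinds, each joining two distinct vertices: *lines* $x-y$, *arrows* $x\to y$ and *arcs* $x\leftrightarrow y$. Multiple edges and all cycles are allowed.

A *walk* may repeat vertices and edges, and may have length zero. An *inner vertex* is an occurrence of a vertex at a position other than the first or last. Deleting the arrows and arcs from a walk breaks it into *sections*, each of which is a single vertex or a run of lines. A section is a *collider* if it is both preceded and followed by an edge with an arrowhead at that section. All other sections, including the first and last, are *non-colliders*.

For $C\subseteq V$, a walk is *$C$-connecting* if every collider meets $C$ and every non-collider misses $C$. Write
$$x\sim_C y$$
if there is a $C$-connecting walk from $x$ to $y$. This forces $x,y\notin C$, and $y\sim_C y$ holds for every $y\notin C$.

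For disjoint sets $A,B,C$, the set $C$ *separates* $A$ from $B$ if no $x\in A$ and $y\in B$ satisfy $x\sim_C y$. For undirected and bidirected graphs this is the usual notion. Two graphs are *Markov equivalent* if they have the same separations, or equivalently the same relations $\sim_C$. The family $X$ is *faithful* to $G$ if $X_A\perp\!\!\!\perp X_B\mid X_C$ holds exactly when $C$ separates $A$ from $B$.

Finally, let $H$ be the undirected graph of inseparable pairs:
$$\text{distinct }x,y\text{ are adjacent in }H\iff x\sim_C y\ \text{ for every }C\subseteq V\setminus\{x,y\}.$$
A walk with one edge has no collider, so vertices adjacent in $G$ are adjacent in $H$.

## 3. The proof

Call an ordered pair $(x,w)$ *extendable* if
$$w\sim_C y\ \Longrightarrow\ x\sim_C y\qquad\text{for all }y\in V\text{ and }C\subseteq V\setminus\{x\}.$$

**Lemma 2.** *If every ordered pair of adjacent vertices of $H$ is extendable, then $G$ is Markov equivalent to the undirected graph $H$.*

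*Proof.* Write $x\approx_C y$ if $x$ and $y$ lie in the same component of $H-C$. This is the connection relation of the undirected graph $H$, so we must show that $\approx_C$ and $\sim_C$ coincide.

Applying extendability along a path in $H-C$ gives
$$x\approx_C w\ \text{ and }\ w\sim_C y\quad\Longrightarrow\quad x\sim_C y. \tag{1}$$
Taking $w=y$ shows that $x\approx_C y$ implies $x\sim_C y$. The converse follows from a stronger claim, which puts no condition on colliders.

> **Claim.** If all non-colliders of a walk $\omega$ in $G$ from $x$ to $y$ miss $C$, then $x\approx_C y$.

We use induction on the length of $\omega$, for all $C$ at once. Since $x,y\notin C$, the claim holds if $x$ and $y$ are equal or adjacent in $H$. This covers lengths 0 and 1. So assume that $x\neq y$ and that some $D\subseteq V\setminus\{x,y\}$ separates $x$ from $y$ in $G$.

Suppose an inner vertex $w$ of $\omega$ lies in a non-collider. Cut $\omega$ there. Both pieces are shorter than $\omega$, and their non-colliders are contained in those of $\omega$. By induction $x\approx_C w\approx_C y$, as required.

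Otherwise the sections of $\omega$ are
$$x,\ \rho_1,\ \dots,\ \rho_k,\ y,$$
where every $\rho_j$ is a collider. Since $\omega$ is not $D$-connecting, some $\rho_j$ misses $D$. Let $\rho_i$ be the last one that does, and cut $\omega$ at the first vertex $w$ of $\rho_i$.

- The first piece has sections $x,\rho_1,\dots,\rho_{i-1},w$. Its only non-colliders are $x$ and $w$, which lie outside $D$. By induction, with $D$ in place of $C$, we get $x\approx_D w$.
- The second piece has sections $\rho_i,\dots,\rho_k,y$. Its non-colliders $\rho_i$ and $y$ miss $D$, and its colliders $\rho_{i+1},\dots,\rho_k$ meet $D$. Hence $w\sim_D y$.

Now (1) gives $x\sim_D y$, contrary to the choice of $D$. So this last case cannot occur. ∎

Say that a permutation $\pi$ of $V$ *preserves separation* if $x\sim_C y\iff \pi x\sim_{\pi C}\pi y$ for all $x,y,C$. Such a permutation is an automorphism of $H$, though not necessarily of $G$.

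**Theorem 3.** *Let $G$ be a mixed graph. Suppose that a group of separation-preserving permutations acts transitively on the ordered pairs of adjacent vertices of $H$. Then $G$ is Markov equivalent to the undirected or the bidirected version of $H$.*

*Proof.* Suppose first that all edges of $G$ are arcs. Then every inner vertex of a walk is a collider, so $\varnothing$ separates any two non-adjacent vertices of $G$. Thus $G$ and $H$ have the same adjacencies, and $G$ is the bidirected version of $H$, up to repeated edges.

Otherwise $G$ has an edge $w-x$ or $w\to x$. Let $x\notin C$, and put this edge in front of a $C$-connecting walk from $w$ to $y$. The edge has no arrowhead at $w$, so the colliders are unchanged, and the only vertex added to the non-colliders is $x$. The new walk is therefore $C$-connecting. Hence $(x,w)$ is extendable.

Extendability is defined by the relations $\sim_C$ alone, so the group preserves it. Since $x$ and $w$ are adjacent in $H$, transitivity makes every ordered pair of adjacent vertices of $H$ extendable. Lemma 2 applies. ∎

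*Proof of Theorem 1.* For distinct $x,y\notin C$, faithfulness says that $x\sim_C y$ exactly when $X_x$ and $X_y$ are dependent given $X_C$. In all other cases, $x\sim_C y$ exactly when $x=y\notin C$. By exchangeability, $S_n$ therefore preserves separation.

The group $S_n$ has at most two orbits on ordered pairs of distinct dyads: the pairs $(ij,ik)$ and the pairs $(ij,kl)$, where different letters denote different nodes. The ordered adjacent pairs of $H$ form a union of orbits, which leaves three possibilities.

- If $H$ is empty, so is $G$.
- If $H$ is complete, then $G$ separates no two vertices and is Markov equivalent to the complete graph.
- Otherwise the ordered adjacent pairs form a single orbit. Then $H$ is $L$ or $L^c$, and Theorem 3 gives the remaining four graphs. ∎

## 4. Remarks

These remarks are not needed for the proof.

**Cyclic graphs.** In the class of all mixed graphs, one cannot always add edges to reach an equivalent graph in which every non-adjacent pair can be separated [4]. So the reduction in statement 2 of the introduction is unavailable in the generality of Theorem 1. Our proof does not require $G$ and $H$ to have the same adjacencies.

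**Trisections.** An unshielded collider trisection is a walk with sections $i,\rho,j$, where $\rho$ is a collider and $i,j$ are distinct and non-adjacent. Statement 3 of the introduction, as worded in the appendix of the arXiv version of [6], needs qualification.

To see this, take the four arrows from $\{i,j\}$ to $\{a,b\}$, and add either $a-b$ or $a\to b$. In both graphs the only separation is that of $i$ from $j$ by $\varnothing$, so they are maximal and Markov equivalent. Yet only the first contains the trisection $i\to a-b\leftarrow j$. The proof above makes no such comparison, so this issue does not affect the theorem.

**Ordered pairs are needed in Theorem 3.** Let $G$ consist of just the four arrows from $\{i,j\}$ to $\{a,b\}$. Then $\varnothing$ separates $i$ from $j$, and $\{i,j\}$ separates $a$ from $b$, so $H$ is a 4-cycle. The transpositions $(i\,j)$ and $(a\,b)$ preserve separation and generate a group that is transitive on the unordered edges of $H$. But the undirected 4-cycle lacks the first separation, and the bidirected 4-cycle lacks the second.
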